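# A short proof of the shadow coupling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck and Juillet proved that each lift of a pair of measures in convex order determines a unique martingale coupling. It is characterized equivalently by optimality, by a Brownian barrier, by a monotone support, and by shadows. We give a short, self-contained proof of the full theorem. It rests on one explicit exchange of mass and one interpolation of a convex function. It uses neither a monotonicity principle nor any earlier result on shadows. The existence and associativity of shadows come out as consequences.

## 1. The theorem

We write $\eta(f)=\int f\,d\eta$. For finite measures on $\mathbb R$ with finite first moments, $\alpha\le_c\beta$ means that $\alpha(f)\le\beta(f)$ for all convex $f:\mathbb R\to\mathbb R$. It suffices to test Lipschitz convex functions, since every convex function is an increasing limit of these. The *shadow* $S^\nu(\alpha)$ is the $\le_c$-least element of $\{\eta:\alpha\le_c\eta\le\nu\}$. We do not assume that a least element exists.

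Fix probability measures $\mu\le_c\nu$ and a *lift* $\hat\mu$. This is a probability measure on $[0,1]\times\mathbb R$ whose marginals are Lebesgue measure $\lambda$ and $\mu$. Let $\mathcal M$ be the set of laws of triples $(U,X,Y)$ such that
$$(U,X)\sim\hat\mu,\qquad Y\sim\nu,\qquad \mathbb E[Y\mid U,X]=X .$$
We abbreviate $Z=(U,X)$ and $z=(u,x)$. For $(Z,Y)$ with law $\pi\in\mathcal M$, let $\pi_z$ be the conditional law of $Y$ given $Z=z$. For $p\in[0,1]$ put
$$\mu^p=\mathbb P(X\in\cdot\,,\ U\le p),\qquad \nu^p=\nu^p_\pi=\mathbb P(Y\in\cdot\,,\ U\le p).$$
By Jensen's inequality, every $\pi\in\mathcal M$ satisfies
$$\mu^p\le_c\nu_\pi^p\le\nu. \tag{1.1}$$

**Theorem** (Beiglböck and Juillet [6, Theorem 1.1]). *For $\pi\in\mathcal M$ the following are equivalent, and exactly one $\pi\in\mathcal M$ satisfies them.*

1. *$\pi$ minimizes $\gamma\mapsto\int(1-u)\sqrt{1+y^2}\,d\gamma$ over $\mathcal M$.*
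2. *$\pi=\operatorname{Law}(U,B_0,B_\tau)$, where $(U,B_0)\sim\hat\mu$, the process $B-B_0$ is a Brownian motion independent of $(U,B_0)$, and $\tau=\inf\{t\ge0:(U,B_t)\in R\}$ is the almost surely finite hitting time of a left barrier $R$. A left barrier is a Borel set $R\subseteq[0,1]\times\mathbb R$ such that $(u,y)\in R$ and $0\le v\le u$ imply $(v,y)\in R$.*
3. *$\pi$ is concentrated on a Borel set $\Gamma$ which is monotone: if $s<t$ and $(s,x,y^-),(s,x,y^+),(t,x',y')\in\Gamma$, then $y'\notin(y^-,y^+)$.*
4. *$\nu_\pi^p=S^\nu(\mu^p)$ for every $p\in[0,1]$.*

### Earlier proofs

The proof in [6], whose 2016 arXiv version we refer to throughout, has three stages.

- It constructs a coupling with property (4) by differentiating $p\mapsto S^\nu(\mu^p)$. This uses the existence and associativity of shadows [5], their Wasserstein stability [12], and Kellerer's results on dilations [13].
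- It passes from optimality to (3) by the monotonicity principle of [2].
- It obtains (2) and uniqueness from an auxiliary Skorokhod embedding, the optional section theorem, Monroe's theorem on minimal embeddings, and an argument of Loynes.

Simpler or different treatments of individual parts are known. Beiglböck, Hobson and Norgilas [4] found a formula for the potential of a shadow, which gives simple proofs of its existence and associativity. For the left-curtain coupling, which corresponds to the quantile lift, Hobson and Norgilas [11] gave an explicit construction. Shorter proofs of uniqueness of that coupling are due to Beiglböck, Henry-Labordère and Touzi [3], by Skorokhod embedding, and to Griessler [10], by a converse to the monotonicity principle. Brückerhoff and Huesmann [7] related barriers to shadows for a large class of embeddings, using potential theory. The extensions to peacocks [8] and to supermartingales [1] again start from the theory of shadows.

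### What is new

The contribution of this paper is the proof. We start from a minimizer in (1), and we replace monotonicity of a set by the vanishing of a single probability, condition (N) below. This has three effects.

- If the probability is positive, it supplies an explicit cheaper coupling. No monotonicity principle is needed.
- If it is zero, Fubini's theorem gives the barrier. No section theorem or embedding theory is needed.
- From the barrier we check the definition of the shadow directly. No shadow has to be constructed, approximated or differentiated.

The tools are disintegration, Jensen's inequality, Prokhorov's theorem and, for (2) only, basic properties of Brownian motion. We also need $\mathcal M\ne\emptyset$. This follows from Strassen's theorem [15], and the appendix recalls a short proof.

Several ingredients are borrowed. The three-point exchange, and the idea of averaging such exchanges, are from [5]. There the averaging measure comes from an abstract duality theorem, whereas here it is written down. The two-point kernels are Kellerer's [13], and the sets $T_u$ of Step 2 are those of [6]. The inequality in Step 3 is of a familiar subhedging type. It appears, for example, in [14], where sharpness is derived from the formula of [4]. Proving uniqueness by averaging two minimizers is standard in optimal transport.

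## 2. Proof

Fix $\pi\in\mathcal M$. We introduce two further conditions.

Draw $Z\sim\hat\mu$ and, given $Z$, draw $Y_1,Y_2$ independently from $\pi_Z$. Independently of these, draw $(Z',Y')=(U',X',Y')\sim\pi$. Each of $(Z,Y_1)$, $(Z,Y_2)$ and $(Z',Y')$ has law $\pi$. The *no-crossing condition* is:

> **(N)** The event $C=\{U<U',\ Y_1<Y'<Y_2\}$ has probability zero.

A *gap* of a closed set $T\subseteq\mathbb R$ is a connected component of $\mathbb R\setminus T$. Let $(T_u)_{u\in[0,1]}$ be a decreasing family of closed sets, meaning that $T_s\supseteq T_t$ for $s\le t$. For $z=(u,x)$ put
$$a(z)=\sup\big(T_u\cap(-\infty,x]\big),\qquad b(z)=\inf\big(T_u\cap[x,\infty)\big),$$
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. These functions are monotone in $u$ and, respectively, right- and left-continuous in $x$, so they are Borel. Their finite values lie in $T_u$. The *gap condition* is:

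> **(G)** For some decreasing family of closed sets, $Y\in\{a(Z),b(Z)\}$ almost surely.

Either $a(z)=x=b(z)$, or $(a(z),b(z))$ is the gap of $T_u$ containing $x$. Hence:

> **($*$)** At most one probability measure on $\mathbb R$ has mean $x$ and is concentrated on $\{a(z),b(z)\}$. If there is one, then $a(z)$ and $b(z)$ are finite.

We prove
$$(1)\Rightarrow(\mathrm N)\Rightarrow(\mathrm G)\Rightarrow(4)\Rightarrow(1),\qquad (\mathrm G)\Rightarrow(3)\Rightarrow(\mathrm N),\qquad (\mathrm G)\Leftrightarrow(2),$$
and then existence and uniqueness. Write $\psi(y)=\sqrt{1+y^2}$ and $c(u,y)=(1-u)\psi(y)$.

### Step 1. (1) implies (N)

On $C$, let $\rho$ be the probability measure on $\{Y_1,Y_2\}$ with mean $Y'$. We let $Z$ and $Z'$ exchange the targets $\rho$ and $\delta_{Y'}$. That is, we define the measures
$$\sigma=\mathbb E\big[\mathbf 1_C\,(\delta_Z\otimes\rho+\delta_{Z'}\otimes\delta_{Y'})\big],\qquad
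\tilde\sigma=\mathbb E\big[\mathbf 1_C\,(\delta_Z\otimes\delta_{Y'}+\delta_{Z'}\otimes\rho)\big].$$
Since $\rho\le\delta_{Y_1}+\delta_{Y_2}$, we have $\sigma\le3\pi$. The measures $\sigma$ and $\tilde\sigma$ have the same $z$-marginal and the same $y$-marginal. Since $\rho$ has mean $Y'$, they also give the same integral to $h(z)(y-x)$ for every bounded Borel $h$. Therefore
$$\tilde\pi=\pi+\tfrac13(\tilde\sigma-\sigma)\in\mathcal M .$$
All costs involved are finite, and
$$3\big(\pi(c)-\tilde\pi(c)\big)=\sigma(c)-\tilde\sigma(c)=\mathbb E\big[\mathbf 1_C\,(U'-U)\big(\rho(\psi)-\psi(Y')\big)\big].\tag{2.1}$$
The integrand is strictly positive on $C$, because $\psi$ is strictly convex. So $\mathbb P(C)=0$ if $\pi$ is a minimizer.

### Step 2. (N) implies (G)

Let $T_u$ be the support of the measure $\nu-\nu^u=\mathbb P(Y\in\cdot\,,\ U>u)$. This is a decreasing family of closed sets.

First we show that $Y\in T_U$ almost surely. Let $J$ be an open interval with rational endpoints. Since $U$ has no atoms, the nonincreasing function $u\mapsto\mathbb P(Y\in J,\ U>u)$ is continuous. It vanishes at $1$; let $r$ be its first zero in $[0,1]$. Then $T_u\cap J=\emptyset$ exactly when $u\ge r$, so
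$$\mathbb P(Y\in J,\ T_U\cap J=\emptyset)=\mathbb P(Y\in J,\ U\ge r)=0 .$$
The union of these countably many null events is $\{Y\notin T_U\}$.

Next, integrating out $(Z',Y')$ in (N) gives
$$0=\mathbb P(C)=\mathbb E\big[(\nu-\nu^U)\big((Y_1,Y_2)\big)\big],$$
where the interval is empty if $Y_1\ge Y_2$. An open null set misses the support, so $T_U\cap(Y_1,Y_2)=\emptyset$ almost surely.

Thus for $\hat\mu$-almost every $z=(u,x)$, the measure $\pi_z$ has mean $x$, its support lies in $T_u$, and
$$\pi_z\big((-\infty,k)\big)\,\pi_z\big((k,\infty)\big)=0\quad\text{for all }k\in T_u .$$
So no point of $T_u$ lies strictly between two points of $\operatorname{supp}\pi_z$. This support is therefore either one point of $T_u$, which must be $x$, or the two endpoints of a gap of $T_u$, which must contain $x$. In both cases it equals $\{a(z),b(z)\}$.

### Step 3. (G) implies (4)

Let $\mu^p\le_c\eta\le\nu$, and let $f$ be convex and $L$-Lipschitz. By (1.1), it suffices to show that $\nu^p(f)\le\eta(f)$. If $p=1$, then $\eta=\nu=\nu^p$, so assume $p<1$.

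On $\{U>p\}$ we have $Y\in T_U\subseteq T_p$ almost surely. Hence $\nu-\nu^p$ is concentrated on $T_p$, and in particular $T_p\neq\emptyset$.

We interpolate $f$ linearly across the gaps of $T_p$. For a bounded gap $I$, let $\ell_I$ be the affine function that agrees with $f$ at both endpoints. For a gap $I=(-\infty,k)$ or $I=(k,\infty)$, let $\ell_I$ agree with $f$ at $k$ and have slope $-L$ or $L$, respectively. In every case $\ell_I\ge f$ on $I$ and $\ell_I\le f$ off $I$. Consequently
$$g=\max\Big(f,\ \sup_I\ell_I\Big)$$
is convex and $L$-Lipschitz, satisfies $g\ge f$, equals $f$ on $T_p$, and is affine on the closure of each gap. Since $g-f$ vanishes on $T_p$,
$$\nu(g-f)=\nu^p(g-f).$$

On $\{U\le p\}$ we have $T_U\supseteq T_p$, so $g$ is affine between $a(Z)$ and $b(Z)$. By (G), $\mathbb E[g(Y)\mid Z]=g(X)$ on this event. Hence
$$\mu^p(g)=\nu^p(g).$$

Now apply $\mu^p\le_c\eta$ to the convex function $g$, and $\eta\le\nu$ to the nonnegative function $g-f$:
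$$\eta(f)=\eta(g)-\eta(g-f)\ \ge\ \mu^p(g)-\nu(g-f)=\nu^p(g)-\nu^p(g-f)=\nu^p(f).$$

### Step 4. (4) implies (1)

For every $\gamma\in\mathcal M$, Fubini's theorem gives $\gamma(c)=\int_0^1\nu_\gamma^p(\psi)\,dp$. By (1.1) and (4), $\nu^p_\pi(\psi)\le\nu^p_\gamma(\psi)$ for all $p$.

### Step 5. (G) implies (3), and (3) implies (N)

Under (G), $\pi$ is concentrated on the Borel set $\Gamma=\{(z,y):y\in\{a(z),b(z)\}\}$. If $(s,x,y^\pm)\in\Gamma$ and $y^-<y^+$, then $(y^-,y^+)$ is a gap of $T_s$. If $(t,x',y')\in\Gamma$ and $t>s$, then $y'\in T_t\subseteq T_s$. So $\Gamma$ is monotone.

Under (3), the points $(Z,Y_1)$, $(Z,Y_2)$ and $(Z',Y')$ almost surely all lie in $\Gamma$, and this excludes $C$.

### Step 6. (G) is equivalent to (2)

Assume (G). The set $R=\{(u,y):y\in T_u\}=\{(u,y):a(u,y)=y\}$ is a left barrier. Given $(U,B_0)=z$, its hitting time $\tau$ is the first time $B$ visits $\{a(z),b(z)\}$. By ($*$), both points are finite for almost every $z$. So $\tau<\infty$, and $B_\tau$ has conditional mean $x$ by optional stopping. By ($*$) again, its conditional law is $\pi_z$.

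Conversely, assume (2). Let $T_u$ be the closure of $R_u=\{y:(u,y)\in R\}$; this is a decreasing family. Condition on $Z=(U,B_0)$, and let $\tau_0\le\tau$ be the first time $B$ visits $T_U$. By continuity of paths, $B_{\tau_0}\in\{a(Z),b(Z)\}$.

By the strong Markov property, almost surely $B$ takes values on both sides of $B_{\tau_0}$ during every interval $(\tau_0,\tau_0+\varepsilon)$. During that interval it therefore covers a neighbourhood of $B_{\tau_0}\in\overline{R_U}$, and so it visits $R_U$. Hence $\tau=\tau_0$ almost surely, which gives (G).

### Step 7. Existence and uniqueness

The set $\mathcal M$ is nonempty (see the appendix). It is tight because the marginals are fixed. It is also weakly closed. Indeed, the martingale condition says that $\int h(z)(y-x)\,d\gamma=0$ for all bounded continuous $h$. This passes to weak limits, since the fixed marginals make $|x|+|y|$ uniformly integrable. So $\mathcal M$ is compact. As $c$ is continuous and nonnegative, $\gamma\mapsto\gamma(c)$ is lower semicontinuous and attains its minimum.

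If $\pi$ and $\pi'$ are minimizers, so is $(\pi+\pi')/2$. By Steps 1 and 2, this average satisfies (G) for some family $(T_u)$. Then $\pi$ and $\pi'$ both satisfy (G) for that same family. By ($*$), $\pi_z=\pi'_z$ for almost every $z$, so $\pi=\pi'$. ∎

## 3. Complements

The proof of the theorem is complete. This section recovers the statements that accompany it in [6], and the facts about shadows from which [6] starts.

**The barrier.** By Steps 2 and 3, the unique coupling satisfies (G) with $T_u=\operatorname{supp}\big(\nu-S^\nu(\mu^u)\big)$. This is the description in [6, Theorem 3.1].

**Uniform integrability.** Suppose $\pi\in\mathcal M$ satisfies (2). By Step 6 and ($*$), the process $(B_{t\wedge\tau})_t$ is a bounded martingale conditionally on $(U,B_0)$. Since $B_\tau\sim\nu$ is integrable, $B_{t\wedge\tau}=\mathbb E[B_\tau\mid U,(B_s)_{s\le t}]$. So the stopped process is uniformly integrable.

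**Other costs.** *Let $c:[0,1]\times\mathbb R\to[0,\infty)$ be Borel, with $c(s,\cdot)-c(t,\cdot)$ strictly convex whenever $s<t$. If $\inf_{\gamma\in\mathcal M}\gamma(c)<\infty$, then the coupling of the theorem is the unique minimizer.*

The hypothesis is a weak form of $c_{uyy}<0$. It holds for $c(u,y)=\varphi(u)\psi(y)$ with $\varphi\ge0$ strictly decreasing and $\psi\ge0$ strictly convex.

*Proof.* Step 1 applies to any minimizer $\pi$. Indeed, $\sigma(c)\le3\pi(c)<\infty$, and on $C$ the integrand in (2.1) becomes $\rho(F)-F(Y')>0$, where $F=c(U,\cdot)-c(U',\cdot)$. So every minimizer satisfies (N), and it remains to show that one exists.

Apply Lusin's theorem to $c(1,\cdot)$ and to the Borel map $u\mapsto c(u,\cdot)-c(1,\cdot)\in C(\mathbb R)$. This gives compact sets $K,K'$ with $\lambda(K),\nu(K')>1-\varepsilon$ such that $c$ is continuous on $K\times K'$. By Tietze's theorem, $c\wedge n$ agrees there with a continuous $[0,n]$-valued function. Their integrals differ by at most $2n\varepsilon$, uniformly on $\mathcal M$. Hence $\gamma\mapsto\gamma(c\wedge n)$ is continuous on $\mathcal M$. Its supremum over $n$ is lower semicontinuous and attains its minimum. ∎

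Adding a $\lambda$-integrable function of $u$ or a $\nu$-integrable function of $y$ to $c$ changes neither the convexity hypothesis nor the minimizers. So it suffices that $c$ be bounded below by a sum of two such functions.

**Existence and associativity of shadows** ([5, Lemma 4.6 and Theorem 4.8]). *If $\alpha_1+\alpha_2\le_c\eta\le\nu$ for some $\eta$, then the following shadows exist and satisfy*
$$S^\nu(\alpha_1+\alpha_2)=S^\nu(\alpha_1)+S^{\nu-S^\nu(\alpha_1)}(\alpha_2).$$

*Proof.* Put $\mu=\alpha_1+\alpha_2+(\nu-\eta)$, so that $\mu\le_c\nu$. Let $p$ and $q-p$ be the masses of $\alpha_1$ and $\alpha_2$. Take the lift that spreads the three summands uniformly over $[0,p]$, $(p,q]$ and $(q,1]$. By (4), the coupling of the theorem has $\nu^p=S^\nu(\alpha_1)$ and $\nu^q=S^\nu(\alpha_1+\alpha_2)$.

If $p=1$, then $\alpha_2=0$ and we are done. Otherwise, the law of $\big(\frac{U-p}{1-p},X,Y\big)$ given $U>p$ satisfies (3), and hence (4), for its own marginals. Multiplying by $1-p$ gives $\nu^q-\nu^p=S^{\nu-\nu^p}(\alpha_2)$. ∎

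## Appendix. The set $\mathcal M$ is nonempty

We recall the argument of Chacon and Walsh [9]. The function $w(k)=\int|y-k|\,d\nu(y)$ is nonnegative, convex and $1$-Lipschitz. So $w=\sup_{n\ge1}\ell_n$ for affine functions $\ell_n$ with slopes in $(-1,1)$: take supporting lines at rational points and multiply them by rationals in $(0,1)$.

Let $(U,X)\sim\hat\mu$ and $M_0=X$. We define $M_n$ inductively and write $w_n(k)=\mathbb E|M_n-k|$. Since $w_{n-1}$ is convex and $w_{n-1}(k)\ge|k-\mathbb EX|$, the set $I_n=\{w_{n-1}<\ell_n\}$ is a bounded open interval, possibly empty. If $M_{n-1}\in I_n$, use fresh randomness to choose $M_n$ among the two endpoints of $I_n$, with conditional mean $M_{n-1}$. Otherwise put $M_n=M_{n-1}$.

Then $w_n=w_{n-1}$ off $I_n$, and $w_n$ is affine on the closure of $I_n$. So $w_n=\max(w_{n-1},\ell_n)$. Since $\mu\le_c\nu$ gives $w_0\le w$, it follows that $w_n\uparrow w$.

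For $r\ge0$, the identity $2(|y|-r)^+=|y-r|+|y+r|-2r$ now gives
$$\sup_n\mathbb E(|M_n|-r)^+\le\int(|y|-r)^+\,d\nu(y)\longrightarrow0\qquad(r\to\infty).$$
The martingale $(M_n)$ is thus uniformly integrable. It converges in $L^1$ to some $Y$ with $\mathbb E[Y\mid U,X]=X$ and $\mathbb E|Y-k|=w(k)$ for all $k$. Taking second distributional derivatives in $k$ shows that $Y\sim\nu$. ∎
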